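# An elementary proof of the suspension theorem for spaces of thickenings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aouina computed, in the metastable range, the homotopy fibres of the suspension map between moduli spaces of thickenings of a finite complex. We give a short proof from general position, a Mayer–Vietoris argument and Freudenthal's theorem. It does not use the Stallings–Wall or Hodgson embedding theorems, the $s$-cobordism theorem, or equivariant homotopy theory. A separate example shows that the range $3k+2\le 2n$ in the accompanying compression criterion cannot be extended to $3k+1\le 2n$.

## 1. Introduction

Throughout, $K$ is a finite connected complex of dimension at most $k$, and
$$q=n-k\ge 3 .$$
An *$n$-thickening* of $K$ is a simple homotopy equivalence from $K$ to a compact smooth $n$-manifold $M$ such that $\partial M$ is connected and $\pi_1\partial M\to\pi_1M$ is an isomorphism. The $n$-thickenings are the vertices of a $\Delta$-set $T_n$, recalled in §2. Taking the product with $I=[0,1]$ defines the *suspension* $E\colon T_n\to T_{n+1}$.

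Let $\alpha=(N,f)$ be an $(n+1)$-thickening, and let $F_n(\alpha)$ be the homotopy fibre of $E$ at $\alpha$. We say that $\alpha$ *compresses* if $F_n(\alpha)$ is non-empty. Put $\xi=f^*TN$ and $Q=\Omega^\infty\Sigma^\infty$. Let
$$\mathcal S_\xi=\sec^{\rm st}(\mathcal E_\xi\to K\times K)$$
be the space of sections of the fibration over $K\times K$ with fibres $Q\big(S^\xi_x\wedge(\Omega_x^yK)_+\big)$. Here $S^\xi_x$ is the one-point compactification of $\xi_x$, and $\Omega_x^yK$ is the space of paths from $x$ to $y$.

### Known results

Wall [W] found the complete obstruction to compression when $3k+2\le 2n$ and $K$ is $(2k-n)$-connected. Aouina and Klein [AK] filled a gap in his proof. Aouina [A] removed the connectivity hypothesis and proved the following, for $n\ge6$.

**(A)** There is an Euler class in $\pi_0\mathcal S_\xi$ that vanishes if $\alpha$ compresses. The converse holds if $3k+2\le 2n$.

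**(B)** If $\alpha$ compresses, there is a $(2n-3k-2)$-connected map $F_n(\alpha)\to\Omega\mathcal S_\xi$.

The proof in [A] is the only one I know. Related later work, such as [P] and [K2], concerns embeddings in a fixed ambient space.

The geometric half of Aouina's proof quotes the Stallings–Wall embedding theorem [S, W], Hodgson's relative version [Ho], and the $s$-cobordism theorem. It omits the argument for injectivity on homotopy groups. The homotopical half replaces $K$ by the classifying space of its loop group $G$, translates fibrations into $G$-spectra and $(G\times G)$-spectra, and quotes Klein's theorem on the dualizing spectrum [K1].

### What is new

Let $L(\alpha)$ be the space of homotopies $h\colon K\times I\to N$ with $h_0=f$ and $h_1(K)\subset\partial N$.

**Theorem 1.** *There are a point $e(\alpha)\in\mathcal S_\xi$ and maps*
$$F_n(\alpha)\longrightarrow L(\alpha)\longrightarrow\{\text{paths in }\mathcal S_\xi\text{ from }e(\alpha)\text{ to }0\}.$$
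*The first map is $(2n-3k-2)$-connected and the second is $(2n-3k-1)$-connected.*

This contains (A) and (B). If $\alpha$ compresses, the path space is non-empty. Hence $[e(\alpha)]=0$ and the path space is equivalent to $\Omega\mathcal S_\xi$. If $3k+2\le 2n$, the composite is onto on $\pi_0$, so $[e(\alpha)]=0$ implies that $\alpha$ compresses.

The passage through $L(\alpha)$ is due to Wall and Aouina. What is new is the proof of the two connectivity statements.

* The first follows from one short general position lemma (§3). We use Stallings's idea [S] of repairing the singularities of a map by attaching cells. Here the required cells are simply those of the mapping cylinder of a retraction. One argument gives surjectivity and injectivity together. Shrinking a face of a simplex replaces the $s$-cobordism theorem, so $n\ge 6$ is not needed.
* The second follows from Freudenthal's theorem and a Mayer–Vietoris induction applied to a restriction map (§4). The Euler class is represented by the constant paths.

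The introduction of [A] states (A) for $3k+1\le 2n$, although §5 of [A] states and proves it only for $3k+2\le 2n$. Theorem 1 shows that in the extra case the Euler class still decides whether $f$ deforms into $\partial N$. It does not decide compression.

**Theorem 2.** *There is a $12$-thickening of $\mathbb RP^7\vee S^7$ that has zero Euler class and does not compress. Here $k=7$, $n=11$ and $3k+1=2n$.*

Theorem 2 is proved in §5 and is not used in the proof of Theorem 1.

## 2. Preliminaries

A map is *$r$-connected* if its homotopy fibres are $(r-1)$-connected. For $r<0$ this is no condition. "Simple" means "a simple homotopy equivalence". As usual, we suppress the rounding of corners and the choice of embeddings of manifolds in $\mathbb R^\infty$.

We use the basic homotopy theory of Kan $\Delta$-sets [RS], the existence of smooth regular neighbourhoods of subpolyhedra of smoothly triangulated manifolds [Hi], and the following textbook facts.

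**Simple homotopy** [C, M]. Simple maps satisfy two-out-of-three and can be glued (the sum theorem). A complex obtained from a compact polyhedron $P$ by attaching finitely many cells of dimension at most $c$ is simply equivalent, rel $P$, to a polyhedron $X$ with $\dim(X\setminus P)\le c$. Suppose the boundary of a compact manifold $W$ is split into two connected codimension-zero pieces, each including isomorphically on $\pi_1$. If one inclusion is simple, so is the other (duality).

**General position** [Z, Ch. 6; Hu, Ch. IV]. Let $V$ be a PL $m$-manifold, $(X,P)$ a compact polyhedral pair, and $g\colon X\to V$ a map that PL embeds $P$. Suppose $\dim(X\setminus P)\le c$ and $\dim(gP\setminus\partial V)\le l$, where $c\le l\le m$. Then $g$ is homotopic rel $P$ to a finite-to-one PL map that sends $X\setminus P$ into the interior of $V$ and whose singular set has dimension at most $c+l-m$. The *singular set* is the closure of the set of points that share their image with another point.

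### The $\Delta$-set $T_n$

A $j$-simplex of $T_n$ consists of a compact smooth $(n+j)$-manifold $W$, with faces $W_S$ modelled on the faces $\Delta^S$ of $\Delta^j$, and a face-preserving map $f\colon K\times\Delta^j\to W$. The boundary of $W_S$ consists of $\partial_0W_S$, the union of its proper faces, and the remaining *free boundary* $\partial_1W_S$. For every $S$ we require:

1. $K\times\Delta^S\to W_S$ is simple;
2. $\partial_1W_S$ is connected, and $\pi_1\partial_1W_S\to\pi_1W_S$ is an isomorphism.

The definition in [A] also requires:

3. each face inclusion $(W_R,\partial_1W_R)\to(W_S,\partial_1W_S)$ is a simple equivalence of pairs.

This follows from 1 and 2. It suffices to treat a facet $W_R$ of $W$. The union of the other facets includes simply in $W$ by the sum theorem. By duality, so does $W_R\cup\partial_1W$. Hence $W_R\to W_R\cup\partial_1W$ is simple, and by excision so is $\partial_1W_R\to\partial_1W$. All these spaces have fundamental group $\pi_1K$, by van Kampen's theorem.

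The $\Delta$-set $T_n$ is Kan. Indeed, let $W_\Lambda$ be the union of the manifolds in a horn $\Lambda$, and identify $(\Delta^j,\Lambda)$ with $(\Lambda\times I,\Lambda\times0)$. Then $W_\Lambda\times I$ fills the horn, with new facet $W_\Lambda\times1\cup\partial_0W_\Lambda\times I$.

Finally, for every simplex $W$ of $T_{n+1}$,
$$(W,\partial_1W)\text{ is }q\text{-connected.}\tag{$*$}$$
By 3 it suffices to check this for a vertex $N$. Poincaré duality gives $H_i(\tilde N,\partial\tilde N)\cong H^{n+1-i}(K;\mathbb Z[\pi_1K])=0$ for $i\le q$, where $\tilde N$ is the universal cover. Now use 2 and the Hurewicz theorem.

## 3. The first map

**Lemma 3.** *Let $V$ be a compact PL manifold of dimension $l+q$, where $q\ge3$ and $l\le 2q-2$. Let $V\subset W$ be a $q$-connected inclusion into a compact polyhedron. Fix a compact polyhedron $A\subset\partial V$, and call a compact polyhedron $P\subset V$* thin *if $P\cap\partial V=A$ and $\dim(P\setminus A)\le l$.*

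*Let $X$ be obtained from a thin $P$ by attaching finitely many cells of dimension at most $c\le l$. Suppose the inclusion of $P$ extends to a map $g\colon X\to V$ that is simple as a map to $W$. Then $g$ is homotopic rel $P$ to a map into a thin polyhedron whose inclusion in $W$ is simple.*

*Proof.* We use induction on $c$. Make $X$ a polyhedron and put $g$ in general position rel $P$. Its singular set $\Sigma$ has dimension at most $c-q$, and its image
$$P'=g(X)=X\cup_\Sigma g(\Sigma)$$
is thin. If $c<q$, then $g$ is an embedding and we are done.

Otherwise, let $Y$ be the union of $X$ with the mapping cylinder of $\Sigma\to g(\Sigma)$. The cells of $Y\setminus X$ have dimension at most $c-q+1$. The map $Y\to P'$ that collapses the cylinder is simple by the sum theorem. The composite $u\colon Y\to P'\subset W$ restricts to a homotopy equivalence on $X$. Hence there is a cellular retraction $r\colon Y\to X$ with $u\simeq ur$ rel $X$.

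Let $Z$ be the mapping cylinder of $r$, with $X\times I$ collapsed onto $X$. It is obtained from $Y$ by attaching one cell $e\times I$ for each cell $e$ of $Y\setminus X$, and it collapses to $X$. The homotopy $u\simeq ur$ extends $u$ over $Z$. The extension $Z\to W$ is simple because its restriction to $X$ is.

Put $X'=P'\cup_YZ$. The map $Z\to X'$ is simple by the sum theorem, so the induced map $X'\to W$ is simple. The cells of $X'\setminus P'$ have dimension at most
$$c'=c-q+2 .$$
Since $c\le 2q-2$, we have $c'\le q$, so $X'\to W$ deforms rel $P'$ into $V$. Since $q\ge3$, we have $c'<c$. By induction, $P'=g(X)$ lies in a thin polyhedron whose inclusion in $W$ is simple. ∎

Let $T^\partial$ be the $\Delta$-set of $(n+1)$-thickenings equipped with a deformation into the boundary. A $j$-simplex is a pair $(W,h)$, where $h\colon K\times\Delta^j\times I\to W$ is a face-preserving homotopy, $(W,h_0)$ is a simplex of $T_{n+1}$, and $h_1(K\times\Delta^S)\subset\partial_1W_S$ for all $S$. The suspension factors as
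$$T_n\xrightarrow{\ \tilde E\ }T^\partial\xrightarrow{\ p\ }T_{n+1},$$
where $p(W,h)=(W,h_0)$ and
$$\tilde E(M,g)=(M\times I,h^g),\qquad h^g_t(z)=\big(g(z),\tfrac{1-t}2\big).$$

The map $p$ is a Kan fibration. To see this, fix a simplex $(W,f)$. Let $\mathcal L_S\to K\times\Delta^S$ be the fibration whose fibre at $z$ is the space of paths in $W_S$ from $f(z)$ to $\partial_1W_S$. A lift of $(W,f)$ is a compatible family of sections of the $\mathcal L_S$. By condition 3, the inclusions between these fibrations are fibrewise equivalences. A family given on a horn therefore extends: first extend it to a section of the largest fibration, then deform it over the missing facet, rel boundary, into the fibration belonging to that facet. In particular $T^\partial$ is Kan.

The fibre of $p$ at $\alpha$ is equivalent to $L(\alpha)$. Indeed, a lift of the constant simplex $\alpha\times\Delta^j$ is a homotopy in $N\times\Delta^j$. Its $N$-component is a singular simplex of $L(\alpha)$, and its $\Delta^j$-component is a contractible choice by convexity.

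Thus $\tilde E$ induces a map of homotopy fibres $F_n(\alpha)\to L(\alpha)$, which is at least as connected as $\tilde E$. The next proposition gives the first half of Theorem 1.

**Proposition 4.** *The map $\tilde E$ is $(2n-3k-2)$-connected.*

*Proof.* Let $0\le j\le 2n-3k-2$. Suppose we are given a map $\partial\Delta^j\to T_n$ and a $j$-simplex $(W,h)$ of $T^\partial$ that fills its image. We must find a filling $(M,g)$ in $T_n$ such that $\tilde E(M,g)$ is homotopic to $(W,h)$ rel boundary.

*Step 1: the filling.* Let $A$ be the union of the given manifolds over $\partial\Delta^j$. It is empty if $j=0$. Then $\partial_0W=A\times I$. Put $V=\partial_1W$, and identify $A$ with $A\times0\subset\partial V$. By the sum theorem $h_1\colon K\times\partial\Delta^j\to A$ is simple, and hence so is
$$K\times\Delta^j\to X:=A\cup_{h_1}(K\times\Delta^j).$$
So $h_1$ defines a map $X\to V$ that is simple as a map to $W$.

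Put $l=k+j$. Then $\dim V=l+q$, and the bound on $j$ says exactly that $l\le 2q-2$. Triangulate smoothly and apply Lemma 3 with $P=A$, using $(*)$. This deforms $h_1$, rel boundary, into a thin polyhedron $P^*$ that includes simply in $W$.

Let $M$ be a smooth regular neighbourhood of $P^*$ in $V$. Since $P^*\setminus\partial V$ has codimension at least $3$, deleting $P^*$ changes neither $\pi_0$ nor $\pi_1$ of $M$ or of $V$. Therefore the frontier $\partial_1M\simeq M\setminus P^*$ and the closed complement $M'=\overline{V\setminus M}\simeq V\setminus P^*$ are connected, with fundamental group $\pi_1W$.

The neighbourhood $M$ meets $\partial V$ in $A$ together with a collar of $\partial A$. Isotope this collar away, so that $M\cap\partial V=A$. Then $h_1$ is homotopic in $V$, rel boundary, to a map $g\colon K\times\Delta^j\to M$, and $g$ is simple by two-out-of-three. So $(M,g)$ is a filling in $T_n$.

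*Step 2: embedding $M\times I$.* Up to corners, $M\times I$ is a collar on its subset $M\times0\cup A\times I$. This subset lies in $\partial W$, so its inclusion extends to an embedding of $M\times I$ in $W$ as a boundary collar. The closed complement $R$ is a copy of $W$, and $R\cap\partial W=M'$.

Both $h$ and $h^g$ are now homotopies in $W$, and they agree over $\partial\Delta^j$. Their ends $h_1$ and $g$ are homotopic in $V$ rel boundary. The cylinder $\Delta^j\times I$ deformation retracts to $\Delta^j\times1\cup\partial\Delta^j\times I$. Hence $h$ deforms to $h^g$ rel $K\times\partial\Delta^j\times I$, with the end $t=1$ staying in $V$.

*Step 3: shrinking a face.* By the Kan condition, $(W,h)$ is the $0$th facet of some $(j+1)$-simplex $(U,H)$ of $T^\partial$. Extend the deformation of Step 2 to a deformation of $H$, rel the other facets, keeping the end $t=1$ in $\partial_1U$. Then declare the $0$th facet of $U$ to be $M\times I$ instead of $W$.

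The new free boundary is $\partial_1U\cup_{M'}R$, which satisfies condition 2 by van Kampen's theorem. We obtain a simplex of $T^\partial$ whose $0$th facet is $\tilde E(M,g)$ and whose other facets are those of $(U,H)$. So $(W,h)$ and $\tilde E(M,g)$ are homotopic rel boundary to the same horn. ∎

## 4. The second map

Write $\Gamma_{b\in B}X_b$ for the space of sections of a fibration over $B$ with fibres $X_b$. Cones and $Q$ are applied fibrewise, and the results are replaced by fibrations if necessary.

Let $N_0$ be the complement of an open collar of $\partial N$. Triangulate $N$ smoothly with $N_0$ as a subcomplex. Since $K\simeq N\simeq N_0$, we may form section spaces over $N_0$ instead of $K$.

For $y\in N_0$ and $U\subset N$, let $\Pi_y(U)$ be the space of paths in $N$ from a point of $U$ to $y$. For closed $A\subset N_0$, put
$$C_y(A)=\text{the mapping cone of }\ \Pi_y(N\setminus A)\subset\Pi_y(N),$$
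based at the cone point $*$. It contains the constant path $e_y$. An inclusion $A\subset B$ induces a restriction map $C_y(B)\to C_y(A)$. We identify the two extreme cases and then compare them.

**The case $A=N_0$.** The space $\Pi_y(N)$ contracts canonically to $e_y$. So $C_y(N_0)$ is equivalent to the unreduced suspension of $\Phi_y=\Pi_y(\partial N)\simeq\Pi_y(N\setminus N_0)$, with poles $e_y$ and $*$. The suspension lines define a map
$$\Phi_y\to\{\text{paths in }QC_y(N_0)\text{ from }e_y\text{ to }*\}.$$
Once a base point of $\Phi_y$ is chosen, this is the stabilization map $\Phi_y\to\Omega Q\Sigma\Phi_y\simeq Q\Phi_y$. By $(*)$, the space $\Phi_y$ is $(q-1)$-connected, so the map is $(2q-1)$-connected by Freudenthal's theorem.

Reversing paths gives $L(\alpha)\simeq\Gamma_{y\in N_0}\Phi_y$. Taking sections over a $k$-complex lowers connectivity by at most $k$. We obtain a map
$$L(\alpha)\to\{\text{paths in }\Gamma_{y\in N_0}QC_y(N_0)\text{ from }(e_y)_y\text{ to }*\}\tag{1}$$
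of connectivity $2q-1-k=2n-3k-1$.

**The case $A=\{x\}$.** The spaces $N\setminus x$ form a fibre bundle over $N_0$, so the $C_y(x)$ form a fibration over $N_0\times N_0$. Let $D_x$ be a small geodesic disc about $x$. By excision, $C_y(x)$ is equivalent to the mapping cone of $\Pi_y(\partial D_x)\subset\Pi_y(D_x)$. Prefixing radial segments to paths gives an equivalence of pairs
$$(D_x,\partial D_x)\times\Omega_x^yN\to\big(\Pi_y(D_x),\Pi_y(\partial D_x)\big).$$
These maps are continuous in $(x,y)$. Hence $C_y(x)\simeq S^{TN}_x\wedge(\Omega_x^yN)_+$ fibrewise, and
$$\Gamma_{(x,y)\in N_0\times N_0}QC_y(x)\simeq\mathcal S_\xi .\tag{2}$$

**Lemma 5.** *For every subcomplex $A\subset N_0$, restriction is a weak equivalence*
$$QC_y(A)\to\Gamma_{x\in A}QC_y(x).$$

*Proof.* If $A$ is empty, both sides are contractible. If $A$ is a simplex and $x\in A$, evaluation at $x$ is an equivalence from the right side to $QC_y(x)$. The inclusion $N\setminus A\subset N\setminus x$ is also a homotopy equivalence, so the lemma holds for $A$.

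For subcomplexes $A$ and $B$, the open sets $\Pi_y(N\setminus A)$ and $\Pi_y(N\setminus B)$ have union $\Pi_y(N\setminus(A\cap B))$ and intersection $\Pi_y(N\setminus(A\cup B))$. Hence
$$\begin{matrix}C_y(A\cup B)&\to&C_y(A)\\ \downarrow&&\downarrow\\ C_y(B)&\to&C_y(A\cap B)\end{matrix}$$
is a homotopy pushout, and $Q$ turns it into a homotopy pullback. The corresponding square of section spaces is a homotopy pullback too. So the lemma for $A$, $B$ and $A\cap B$ implies it for $A\cup B$. Induct on the number of simplices. ∎

Apply Lemma 5 with $A=N_0$, take sections over $y$, and use (2). This gives a based weak equivalence
$$\Gamma_{y\in N_0}QC_y(N_0)\simeq\mathcal S_\xi .$$
Define $e(\alpha)$ to be the image of the section $(e_y)_y$. Then (1) is the second map of Theorem 1, and the proof of that theorem is complete. ∎

**Remarks.** Aouina's Euler class is the image of the same polar section of the fibrewise suspension under a based equivalence. The two classes therefore vanish together.

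Lemma 5 is a form of Poincaré duality, and its proof is the familiar Mayer–Vietoris induction. Versions appear in [D, WW, K1], and one without path spaces is quoted in [AK]. Recording intersections by path spaces goes back to [D, HQ].

## 5. Proof of Theorem 2

Homology and cohomology in this section have coefficients in $\mathbb F_2$. We write $\lambda$ for the canonical line bundle on a real projective space.

### An invariant

Let $\tilde X\to X$ be a double cover with deck transformation $\gamma$ and class $t\in H^1(X)$. The Evens norm [E]
$$\operatorname{Nm}\colon H^r(\tilde X,\tilde X')\to H^{2r}(X,X')$$
is the pullback of Steenrod's external square along the equivariant map $z\mapsto(z,\gamma z)$. We use three standard properties.

* It is natural and multiplicative, and $\operatorname{Nm}(u\times\iota)=t\operatorname{Nm}(u)\times\iota$ for the generator $\iota\in H^1(I,\partial I)$.
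* If $u$ is dual to a closed submanifold $B\subset\tilde X$ transverse to $\gamma B$, then $\operatorname{Nm}u$ is dual to $(B\cap\gamma B)/\gamma$. This holds because the external square of a Thom class is a Thom class.
* If $u$ has degree $r$ and $\operatorname{Sq}^iu=0$ for all $i>0$, then $\operatorname{Sq}^i\operatorname{Nm}u=\binom ri t^i\operatorname{Nm}u$. This is a special case of Nishida's formula [N]; see also [FH, Appendix C].

Let $X$ be a compact $m$-manifold with $7\le m\le14$. For $a\in H_7(\tilde X)$ with dual class $u\in H^{m-7}(\tilde X,\partial\tilde X)$, put
$$\mu(X,a)=\langle t^{14-m}\operatorname{Nm}u,[X]\rangle\in\mathbb F_2 .$$
Suppose $X'\subset\partial X$ is a compact codimension-zero submanifold and $a$ is the image of $a'\in H_7(\tilde X')$. The first property, applied to a collar $X'\times I\subset X$, gives
$$\mu(X',a')=\mu(X,a).\tag{3}$$

### The thickening

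Choose a tubular neighbourhood $\phi\colon S^3\times D^4\to S^7$ of the standard $S^3$. Plumb $S^7\times D^4$ with itself by the identification
$$(\phi(x,v),w)\sim(\phi(-x,w),v).$$
The result is an $11$-manifold $M_1$. It is a regular neighbourhood of an immersed $7$-sphere with double point manifold $\mathbb RP^3$. Since $S^3$ bounds a $4$-disc in $S^7$, we have $M_1\simeq\mathbb RP^4\vee S^7$.

In the universal cover, the sphere lifts to two embedded spheres that meet transversally in $S^3$. If $a$ is the class of one of them, then
$$\mu(M_1,a)=\langle t^3,[\mathbb RP^3]\rangle=1 .$$

The groups $\widetilde{KO}(\mathbb RP^3)=\mathbb Z/4$ and $\widetilde{KO}(\mathbb RP^4)=\mathbb Z/8$ are generated by the stable class of $\lambda$. On $\mathbb RP^3$ the tangent bundle of $M_1$ is $T\mathbb RP^3\oplus\mathbb R^4\oplus4\lambda$, which is stably trivial. So on $\mathbb RP^4$ its stable class is $0$ or $4\lambda$.

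Twisting $\phi$ by quaternion multiplication $S^3\to SO(4)$ changes the clutching over the $4$-cell by a generator of $\pi_3SO$. This interchanges the two possibilities. Choose $\phi$ so that the stable class is $4\lambda$.

Let $M_2$ be the disc bundle of $4\lambda$ over the parallelizable manifold $\mathbb RP^7$. Its stable tangent bundle is also $4\lambda$. Represent the maps $\mathbb RP^4\to M_1$ and $\mathbb RP^4\to M_2$ by smooth embeddings in the interiors. Their normal bundles are stably isomorphic and have rank $7>4$, so they are isomorphic.

Glue $M_1\times[-1,0]$ to $M_2\times[0,1]$ along tubular neighbourhoods of $\mathbb RP^4$ at level $0$. This gives a $12$-manifold $N\simeq\mathbb RP^7\vee S^7$. Its total Stiefel–Whitney class is $1+t^4$ in degrees at most $4$.

By general position and van Kampen's theorem, $\partial N$ is connected and $\pi_1\partial N\cong\pi_1N=\mathbb Z/2$. Join the immersed $S^7$ in $M_1\times\{-1\}$ to $\mathbb RP^7\subset M_2\times\{1\}$ by an arc in $\partial N$. This defines a homotopy equivalence
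$$f\colon\mathbb RP^7\vee S^7\to N$$
with image in $\partial N$. It is simple because $\operatorname{Wh}(\mathbb Z/2)=0$. So $\alpha=(N,f)$ is a thickening with $L(\alpha)\ne\emptyset$, and its Euler class is zero.

### It does not compress

Suppose that a $1$-simplex $U$ of $T_{12}$ joins $N$ to $M\times I$, where $M$ is an $11$-thickening. Apply (3) to the inclusions
$$M_1\subset\partial N,\qquad N\subset\partial U,\qquad M\times I\subset\partial U,\qquad M\subset\partial(M\times I).$$
We obtain a class $a\in H_7(\tilde M)$ with $\mu(M,a)=1$.

The universal cover $\tilde M$ has the homotopy type of a wedge of three $7$-spheres. By Poincaré duality and the exact sequences of $(\tilde M,\partial\tilde M)$, the class $a$ comes from some $a'\in H_7(\partial\tilde M)$, and $H^i(\partial\tilde M)=0$ for $i=4,5,6$. So the class $u\in H^3(\partial\tilde M)$ dual to $a'$ satisfies $\operatorname{Sq}^iu=0$ for all $i>0$.

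The closed $10$-manifold $\partial M$ has $w_1=w_2=w_3=0$ and $w_4=t^4$, so its fourth Wu class is $t^4$. Therefore
$$1=\mu(\partial M,a')=\langle t^4\operatorname{Nm}u,[\partial M]\rangle=\langle\operatorname{Sq}^4\operatorname{Nm}u,[\partial M]\rangle=0,$$
where the last equality holds because $\binom34=0$. This contradiction proves Theorem 2. ∎
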